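\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{cstr}[thm]{Construction}

\newcommand{\acts}{\curvearrowright}
\newcommand{\sq}{\subseteq}
\newcommand{\x}{\times}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\W}{\mathscr{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\Gamma}
\newcommand{\CM}{\mathcal{CM}_{\square}}
\DeclareMathOperator{\St}{st}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hull}{Hull}

\begin{document}

\title{Cubical coarse medians are determined by abelian subgroups}
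\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the coarse median structure induced by a cocompact cubulation of a virtually compact special group is determined by its restrictions to abelian subgroups. We also prove that all such cubulations admit factor systems.

We then classify the cubical coarse median structures on all right-angled Artin and Coxeter groups. In the Coxeter case, they correspond to families of loose squares weighted by positive rationals. This settles a two-part conjecture of Fioravanti, Levcovitz and Sageev, one part positively and the other negatively, and shows that their sufficient condition for coarse cubical rigidity is necessary.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{cocompact cubulation} of a group $G$ is a proper cocompact action on a CAT(0) cube complex $Y$. Pulling back the median operator of $Y$ gives a coarse median on $G$ in the sense of Bowditch \cite{Bow13}. Two cocompact cubulations induce the same \emph{coarse median structure} if an equivariant quasi-isometry between them preserves medians up to bounded error. We write $\CM(G)$ for the set of structures obtained in this way, and call them \emph{cubical}.

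Fioravanti, Levcovitz and Sageev \cite{FLS} began the study of this set. They call $G$ \emph{coarsely cubically rigid} if $\CM(G)$ is a single point, and they prove this for twistless right-angled Artin groups and for many right-angled Coxeter groups. The basic source of non-rigidity is $\Z^n$, where a cubical structure amounts to a choice of $n$ independent rational directions. This suggests two questions.
\begin{enumerate}
\item Do abelian subgroups detect every difference between cubical structures?
\item Which choices of directions in abelian subgroups come from a cubulation?
\end{enumerate}
We answer the first for all virtually compact special groups, and the second for all right-angled Artin and Coxeter groups.

\subsection{Special groups}

In this paper, a group is \emph{special} if it is the fundamental group of a compact special cube complex \cite{HW08}. A subgroup of $G$ is \emph{convex-cocompact} in $Y$ if it acts cocompactly on a convex subcomplex. An infinite-order element $g$ is \emph{pure} in $Y$ if $\langle g\rangle$ is convex-cocompact. An abelian subgroup is \emph{highest} if it is not virtually contained in one of larger rank.

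\begin{thmintro}\label{A}
Let $G$ be virtually special. For cocompact cubulations $G\acts Y$ and $G\acts Y'$, the following are equivalent:
\begin{enumerate}
\item they induce the same coarse median structure on $G$;
\item they induce the same coarse median structure on each highest abelian subgroup of $G$;
\item they have the same pure elements.
\end{enumerate}
\end{thmintro}

Neither cubulation is assumed to be special. The closest earlier results are \cite[Lemma~3.24 and Theorem~B(2)]{FLS}, where $G$ is a right-angled Artin or Coxeter group and one of the two cubulations is the standard one. Most of our work goes into the next theorem, which is known for special cubulations by \cite{BHS}.

\begin{thmintro}\label{B}
Every cocompact cubulation of a virtually special group admits a factor system.
\end{thmintro}

In general, having a factor system depends on the cubulation. Shepherd \cite{She} found a lattice in a product of two trees that has another cocompact cubulation with no factor system. We do not know whether Theorem~\ref{A} holds for all cocompactly cubulated groups.

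\subsection{Right-angled Artin groups}

Let $\mathbf{T}_\G$ be the group of invertible rational matrices $M$, indexed by the vertices of $\G$, such that $M_{wv}=0$ unless $\St(v)\sq\St(w)$. Let $\mathbf{N}_\G\leq\mathbf{T}_\G$ be the subgroup of matrices with exactly one nonzero entry in each column.

\begin{thmintro}\label{C}
There is a bijection $\mathbf{T}_\G/\mathbf{N}_\G\to\CM(A_\G)$. It takes the coset of an integer matrix $M$ to the unique structure in which all elements $x_v=\prod_w w^{M_{wv}}$ are pure.
\end{thmintro}

The twistless case is \cite[Theorem~A]{FLS}. For general $\G$, only the structures with ``decomposable flats'' had been described \cite[Theorem~3.19]{FLS}.

\subsection{Right-angled Coxeter groups}

For $\lambda\sq\G$, let $\lambda^\perp$ be the set of vertices adjacent to all of $\lambda$. For a pair $e=\{a,c\}$ of non-adjacent vertices, put $t_e=ac\in W_\G$ and $\St(e)=e\cup e^\perp$. An induced square with diagonals $e,e'$ is \emph{loose} if no induced square shares exactly three vertices with it. This is equivalent to $\St(e)=\St(e')$.

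Fix an order on the two diagonals of each loose square. A \emph{weighted family} is a set of loose squares, no two with a common diagonal, each carrying a weight in $\Q_{>0}$.

\begin{thmintro}\label{D}
The set $\CM(W_\G)$ is in bijection with the set of weighted families. The family of a cubulation contains the square with diagonals $(e,e')$, with weight $p/q$, exactly when $t_e^pt_{e'}^q$ is pure.
\end{thmintro}

It is conjectured in \cite{FLS} that (a) $\CM(W_\G)$ is finite, and (b) its elements are determined by their restrictions to maximal virtually abelian parabolic subgroups. The absence of loose squares is shown there to imply rigidity \cite[Corollary~C]{FLS}, and the converse is left open.

\begin{corintro}\label{E}
Part~(b) of the conjecture holds for every $\G$. If $\G$ has no loose square, then $\CM(W_\G)$ is a point. Otherwise it is infinite, so part~(a) fails.
\end{corintro}

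The failure of (a) is already visible in $D_\infty\x D_\infty=\langle a,c\rangle\x\langle b,d\rangle$. Let this group act on the square tiling of $\R^2$ by
\[a(x,y)=(-y,-x),\quad c(x,y)=(q-y,q-x),\quad b(x,y)=(y,x),\quad d(x,y)=(y+p,x-p).\]
The elements $(ca)^p(db)^{\pm q}$ translate along the coordinate axes, so different ratios $p/q$ give different structures. The finiteness claim in \cite[Proposition~3.11]{FLS} overlooks this parameter. We do not use that proposition.

Behrstock, \c{C}i\c{c}eksiz and Falgas-Ravry \cite{BCF} studied the disappearance of loose squares in random graphs. By Corollary~\ref{E}, this event coincides with coarse cubical rigidity. Non-cubical structures behave differently. Mangioni \cite{Man} constructed, on many $W_\G$, a continuum of equivariant coarse medians that are standard on all parabolic products of dihedral groups.

\subsection{A word on proofs}

Let $X$ be a special cubulation of $G$ and let $Y$ be an arbitrary one. A ray of $Y$ that crosses a chain of hyperplanes of $X$ at linear speed must often pass near the bridges between them. So must every parallel ray, with the same constant. This ties products in $Y$ to commuting subgroups of $G$, and leads to Theorem~\ref{B}. For Theorem~\ref{A}, we compare two cubulations on product subgroups by induction, and then cone these off. Orthogonal complements are used as in \cite{HS}, and the cone-off as in \cite{Gen,ABD}. A relatively hyperbolic analogue of the last step appears in \cite{FS}.

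To realise a weighted family, we build walls that meet a chosen flat in a line of the right slope. These walls may meet other flats in lines of the wrong slope, and we repair this with the reflection trick of Scott and Haglund \cite{Sco,Hag08}. The model is the tubing of surfaces in cusped $3$--manifolds \cite{FF}. For those manifolds, cubulations with prescribed slopes were obtained by Cooper and Futer \cite{CF}.

\subsection{Structure of the paper}

Section~\ref{prelim} fixes notation. Theorems~\ref{B} and~\ref{A} are proved in Sections~\ref{perp sect} and~\ref{global sect}. Sections~\ref{RAAG sect} and~\ref{RACG sect} treat Artin and Coxeter groups.

\section{Preliminaries}\label{prelim}

\subsection{Cube complexes}

The facts in this subsection are standard; see \cite{CS,CFI,BHS,HS}. We identify a CAT(0) cube complex $Y$ with its vertex set, with combinatorial metric $d$, median $m$ and intervals $I(x,y)$. For $A\sq Y$, let $\W(A)$ be the set of hyperplanes that \emph{cut} $A$, that is, separate two of its points. We write $\W(x|y)$ for $\W(\{x,y\})$.

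The gate-projection $\pi_C$ to a convex subcomplex $C$ preserves medians, and $\W(\pi_Cx|\pi_Cy)=\W(x|y)\cap\W(C)$. If $D$ is also convex, then $\pi_C(D)$ is convex and is cut exactly by $\W(C)\cap\W(D)$. The \emph{bridge} between $C$ and $D$ is the hull of $\pi_C(D)\cup\pi_D(C)$. It is a product $I\x\pi_C(D)$, where $I$ is an interval cut exactly by the hyperplanes separating $C$ from $D$. It meets every interval from $C$ to $D$.

For a set of hyperplanes $\mathscr{U}$, let $\mathscr{U}^\perp$ be the set of hyperplanes transverse to all its members. For $x\in A\sq Y$, set
\[A^\perp=A^\perp_x=\{y\in Y\mid \W(x|y)\sq\W(A)^\perp\}.\]
This is a convex subcomplex with $\W(A^\perp)=\W(A)^\perp$. The union of all parallel copies of $\hull(A)$ is a convex subcomplex $\hull(A)\x A^\perp$. A convex subcomplex $C$ is \emph{closed} if $C=C^{\perp\perp}$, or equivalently if $\W(C)=\mathscr{U}^\perp$ for some $\mathscr{U}$.

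Now let $G\acts Y$ be a cocompact cubulation. Subdividing, we assume that there are no hyperplane inversions. Let $G(A)$ be the subgroup preserving each side of each hyperplane in $\W(A)$. It preserves $A^\perp$. If $A$ is finite, then $G(A)$ acts cocompactly on $A^\perp$, because there are finitely many $G$--orbits of isometric embeddings $A\to Y$.

An infinite-order element $g$ has a combinatorial axis in each convex subcomplex that it preserves \cite{Hag23}. Let $\W(g)$ be the set of hyperplanes cutting an axis, and let $\W(H)$ be the union of the $\W(h)$ for $h\in H$. These hyperplanes cut every nonempty $H$--invariant set. If $H$ acts cocompactly on a convex subcomplex $C$, then $C$ contains a \emph{core} of $H$: an $H$--invariant convex subcomplex cut exactly by $\W(H)$ \cite[Section~3]{CS}. Convex-cocompactness is preserved by finite intersections and commensurability, and it depends only on the coarse median structure \cite[Lemma~2.4 and Proposition~2.14]{FLS}.

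\begin{lem}\label{stabilise}
Let $C_n\supseteq C$ be convex subcomplexes such that each vertex outside $C$ lies in only finitely many $C_n$. If some subgroup preserves every $C_n$ and acts cocompactly on $C$, then $C_n=C$ for large $n$.
\end{lem}
\begin{proof}
There are finitely many orbits of vertices at distance $1$ from $C$, and $C_n$ is connected.
\end{proof}

\subsection{Pure elements}

A \emph{direction} is a commensurability class of infinite cyclic subgroups.

\begin{lem}\label{pure}
Let $G\acts Y$ be a cocompact cubulation, and let $g\in G$ have infinite order.
\begin{enumerate}
\item Some power of $g$ is a product of commuting pure elements $g_1,\dots,g_k$ with distinct directions, called \emph{components} of $g$. We have $\W(g)=\bigsqcup\W(g_i)$, and we can choose the $g_i$ so that $\langle g_1,\dots,g_k\rangle$ has a core that is a product of $k$ quasi-lines.
\item A convex-cocompact subgroup containing $g$ contains a power of each $g_i$.
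\item If $h,h'$ are commuting pure elements with distinct directions, then $\W(h)\sq\W(h')^\perp$.
\item The pure directions in a free abelian subgroup $T$ are linearly independent. They span $T\otimes\Q$ if $T$ is convex-cocompact.
\end{enumerate}
\end{lem}
\begin{proof}
Every free abelian subgroup is virtually contained in a highest one, say of rank $n$. By \cite[Theorem~3.6]{WW}, the latter has a core that is a product of quasi-lines $L_1\x\dots\x L_n$. On a finite-index subgroup, the translation numbers along the $L_i$ are rational coordinates. The set $\W(g)$ is the union of the $\W(L_i)$ over the nonzero coordinates of $g$, and $g$ is pure exactly when there is one of these. This proves (1), (3) and the first half of (4). In (2), an axis of $g_i$ crosses only hyperplanes that cut a core of the subgroup, so it stays at constant distance from this core. This gives (2), and the rest of (4) follows.
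\end{proof}

\subsection{Special groups}\label{special subsect}

A special group $G$ embeds in some $A_\Lambda$ so as to act cocompactly on a convex subcomplex $X$ of the universal cover of the Salvetti complex \cite{HW08}. Subgroups that are convex-cocompact in $X$ are again special. We write $Z(\cdot)$ for centralisers in $G$. The group $G$ is torsion-free and has unique roots, so $Z(g^n)=Z(g)$ for $n\neq0$. It is linear, so chains of centralisers are finite.

Hyperplanes of $X$ are labelled by vertices of $\Lambda$. For $\lambda\sq\Lambda$ and $u\in X$, we have
\begin{equation}\label{coset}
X\cap u(A_\lambda\x A_{\lambda^\perp})=X_1\x X_2 .
\end{equation}
The commuting subgroups $G\cap uA_\lambda u^{-1}$ and $G\cap uA_{\lambda^\perp}u^{-1}$ act cocompactly on $X_1$ and $X_2$, respectively.

For halfspaces $\mf{h}\supsetneq\mf{k}$ of $X$, let $\lambda(\mf{h},\mf{k})$ be the set of labels of hyperplanes separating the complement $\mf{h}^*$ from $\mf{k}$. Let $B(\mf{h},\mf{k})$ be the bridge between $\mf{h}^*$ and $\mf{k}$. It has the form $I\x I^\perp$. Taking $\lambda=\lambda(\mf{h},\mf{k})$ and $u\in B(\mf{h},\mf{k})$ in \eqref{coset}, we get $B(\mf{h},\mf{k})=I\x X_2$ with $I\sq X_1$.

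\section{Orthogonal complements in arbitrary cubulations}\label{perp sect}

The goal of this section is the following result.

\begin{thm}\label{closed thm}
Let $G\acts Y$ be a cocompact cubulation of a virtually special group, without inversions.
\begin{enumerate}
\item Each vertex of $Y$ lies in only finitely many closed subcomplexes.
\item For every nonempty $A\sq Y$, the group $G(A)$ acts cocompactly on $A^\perp$.
\end{enumerate}
\end{thm}

The family of closed subcomplexes contains $Y$ and the combinatorial hyperplanes, and it is stable under parallelism and mutual gate-projections. So (1) says that it is a factor system. Since (1) passes from the subdivision of a complex to the complex itself, Theorem~\ref{B} follows.

We may pass to a finite-index subgroup and assume that $G$ is special. Let $X$ be as in Subsection~\ref{special subsect}, and fix an equivariant $\ell$--Lipschitz quasi-isometry $f\colon Y\to X$.

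\subsection{Tracking chains}

A geodesic ray $r$ in $Y$ \emph{tracks} a chain $\mf{h}_0\supsetneq\mf{h}_1\supsetneq\dots$ of halfspaces of $X$ if, for some $\nu$ and all large $n$, the set $f(r[0,\nu n])$ meets $\mf{h}_n$. Put $B_n=B(\mf{h}_n,\mf{h}_{n+1})$.

\begin{lem}\label{tracking}
If $r$ tracks this chain, there is a constant $R$ with the following property. For every ray $\rho$ with $\sup_s d(r(s),\rho(s))<\infty$, there are infinitely many $n$ such that $d(\mf{h}_n^*,\mf{h}_{n+1})\leq R$ and both $f(r)$ and $f(\rho)$ pass within $R$ of $B_n$.
\end{lem}
\begin{proof}
Let $s_n$ and $s_n'$ be the first times at which $f(r)$ and $f(\rho)$ lie in $\mf{h}_n$. Both sequences are nondecreasing and diverge. As $d(\mf{h}_n^*,\mf{h}_{n+k})>k$, there is $k$ with $s'_n\leq s_{n+k}$ for all $n$. Hence $s_n+s_n'\leq 2\nu n+O(1)$, and infinitely many increments of $s_n+s_n'$ are at most $3\nu$. For such $n$, each of the two rays goes from $\mf{h}_n^*$ to $\mf{h}_{n+1}$ in time at most $3\nu+1$. We can take $R=\ell(3\nu+1)$.
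\end{proof}

\subsection{Centralisers and products}

\begin{lem}\label{centraliser}
Let $g\neq1$ and let $L\sq Y$ be the hull of an axis of $g$. Then $Z(g)$ acts cocompactly on $L\x L^\perp$. Consequently, all centralisers of subsets of $G$ are convex-cocompact in $Y$.
\end{lem}
\begin{proof}
The group $Z(g)$ preserves $\W(g)$, so it acts on $L\x L^\perp$ respecting the factors. Passing to a power, write $g=g_1\cdots g_k$, where the $g_j$ are components \emph{with respect to $X$}.

Fix $j$. Choose a halfspace $\mf{h}$ of $X$ and $N>0$ with $g_j^N\mf{h}\subsetneq\mf{h}$. The core of $\langle g_j\rangle$ is a quasi-line. So, for large $N$, the set $\lambda=\lambda(\mf{h},g_j^N\mf{h})$ consists of all labels of hyperplanes cutting this core. If $u$ lies both in the core and in $B(\mf{h},g_j^N\mf{h})$, then $g_j\in uA_\lambda u^{-1}$. Thus $g_j$ has constant displacement on $uA_{\lambda^\perp}$. It therefore has bounded displacement on the union of the bridges $B_n$ of the chain $\mf{h}_n=g_j^{Nn}\mf{h}$.

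The positive half $r$ of the axis of $g$ in $Y$ tracks this chain. By Lemma~\ref{tracking}, each ray $r\x\{t\}$ with $t\in L^\perp$ contains a point that $g_j$ moves by a bounded amount, independent of $t$. Hence $g_j$ has bounded displacement on the factor $L^\perp$. This holds for all $j$, so $g$ has bounded displacement on a fibre $\{x\}\x L^\perp$.

The vertices that $g$ moves by at most a given amount form finitely many $Z(g)$--orbits. So the fibre lies in a bounded neighbourhood of a $Z(g)$--orbit. The components of $g$ in $Y$ generate a subgroup of $Z(g)$ that is cocompact on the factor $L$. This proves the first statement. The second follows because every centraliser is a finite intersection of centralisers of elements.
\end{proof}

\begin{prop}\label{split}
Let $H\leq G$ act cocompactly on a convex subcomplex $F\sq Y$. Then $H\cap G(F^\perp)$ has finite index in $H$, and $G(F)$ commutes with $H$ and acts cocompactly on $F^\perp$.
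\end{prop}
\begin{proof}
Fix $x\in F$. Each nontrivial $h\in H$ has an axis in $F$, so Lemma~\ref{centraliser} places $F^\perp_x$ in a bounded neighbourhood of $Z(h)x$. Applying this to a finite generating set, we see that $F_x^\perp$ lies in a bounded neighbourhood of $Z(H)x$.

The action of $H$ on the second factor of $F\x F^\perp$ fixes a vertex. So each halfspace cutting $F^\perp$ has a finite-index stabiliser in $H$. These halfspaces lie in finitely many $Z(H)$--orbits, and halfspaces in one orbit have the same $H$--stabiliser. Hence $H_0=H\cap G(F^\perp)$ has finite index.

Choose a finite set $F_0\sq F$ with $H_0F_0=F$. The embeddings $F_0\to Y$ given by $p\mapsto(p,t)$, for $t\in F^\perp$, lie in finitely many $Z(H)$--orbits. If $z\in Z(H)$ satisfies $z(p,t)=(p,t')$ for all $p\in F_0$, then it does so for all $p\in F$, since it commutes with $H_0$. Thus $z\in G(F)$, and $G(F)$ is cocompact on $F^\perp$. Finally, $G(F)$ and $H_0$ act on different factors and $G$ acts freely, so they commute. By uniqueness of roots, $G(F)$ commutes with $H$.
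\end{proof}

Let $g$ be pure, so that $L$ is a quasi-line. The image of $Z(g)$ in $\mathrm{Aut}(L)$ contains $\langle g\rangle$ as a central subgroup of finite index. This gives a homomorphism
\[\phi_g\colon Z(g)\to\Q,\qquad \phi_g(g)=1,\]
whose kernel contains $G(L)$ with finite index. In particular, $\ker\phi_g$ is convex-cocompact. By Lemma~\ref{pure}, $\phi_g$ vanishes on pure elements with other directions, and so it depends only on the set of pure elements.

Let $\rk(G)$ be the largest rank of a free abelian subgroup of $G$.

\begin{lem}\label{products}
Let $Y,Y'$ be cocompact cubulations of $G$ with the same pure elements (possibly $Y=Y'$). Every subgroup $G_1\x G_2\leq G$ with nontrivial factors is virtually contained in a subgroup $H\x K$ such that:
\begin{enumerate}
\item $H$ and $K$ are virtually special and have smaller rank than $G$;
\item in each of $Y,Y'$ there is a convex product $F\x E$ on which $H\x K$ acts as the product of cocompact actions $H\acts F$ and $K\acts E$.
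\end{enumerate}
\end{lem}
\begin{proof}
Set $H=Z(G_2)$ and $K=Z(H)$. Both are convex-cocompact in $X$, $Y$ and $Y'$. If $H\cap K$ is trivial, we keep these subgroups.

Otherwise the centraliser $H\cap K$ contains an element $g$ that is pure in $Y$, and $G_1\x G_2\leq Z(g)$. In this case redefine $H=\langle g\rangle$ and $K=\ker\phi_g$. Then $H\x K$ has finite index in $Z(g)$, both factors are nontrivial, and both are convex-cocompact in $Y$ and $Y'$. By Lemma~\ref{centraliser} and Proposition~\ref{split} applied in $X$, the group $Z(g)$ is virtually $\Z^k\x K_0$, with $K_0$ special and a power of $g$ in $\Z^k$. So $K$ is commensurable to $\Z^{k-1}\x K_0$, which is special.

In both cases (1) holds. By Lemma~\ref{pure}, we have $\W(K)\sq\W(H)^\perp$. Let $F$ be a core of $H$ and let $E\sq F^\perp$ be the gate-projection of a core of $K$. By Proposition~\ref{split}, finite-index subgroups of $H$ and $K$ satisfy (2).
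\end{proof}

\subsection{Conclusion}

We prove Theorem~\ref{closed thm} by induction on $\rk(G)$. Rank $0$ is trivial, so assume that the theorem holds in smaller rank.

\begin{lem}\label{rays}
Every geodesic ray $r_0$ in $Y$ has a finite subsegment $\beta$ that crosses a hyperplane of $\W(G(\beta^\perp))$.
\end{lem}
\begin{proof}
Call a path \emph{allowed} if it is a $G$--translate of a finite subsegment of $r_0$.

\smallskip\noindent
{\bf Claim~1.} \emph{There is a ray $r$, all of whose finite subsegments are allowed, that tracks a chain $(\mf{h}_n)$ for which $\lambda(\mf{h}_n,\mf{h}_{n'})$ is the same set $\lambda$ for all $n<n'$.}

\smallskip
Say that a chain $\mf{k}_0\supsetneq\dots\supsetneq\mf{k}_N$ is \emph{$\nu$--fast} if the $f$--image of an allowed path of length at most $\nu N$ goes from $\mf{k}_0^*$ to $\mf{k}_N$. Its \emph{type} is $\lambda(\mf{k}_0,\mf{k}_N)$. By Dilworth's lemma, there are arbitrarily long $\nu$--fast chains for some $\nu$. Let $\lambda$ be minimal such that, for some $\nu\geq1$, there are arbitrarily long $\nu$--fast chains of type $\lambda$. Fix this $\nu$. By minimality, there is $c\geq1$ such that no $5\nu$--fast chain with $N=c$ has type strictly contained in $\lambda$.

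Take a long $\nu$--fast chain of type $\lambda$, with first entry times $s_0\leq\dots\leq s_N$. Choose $i$ maximising $s_i-2\nu i$. Then $i\leq N/2$ and $s_{i+j}-s_i\leq2\nu j$ for all $j\geq0$. Restart the path at time $s_i-1$, translate its initial point into a fixed finite set, and pass to a limit. We obtain a ray $r$ and an infinite chain $(\mf{k}_j)$, whose finite subchains have type contained in $\lambda$, with entry times $1\leq s_j\leq2\nu j+1$.

For each $J$, at least half of the first $J$ blocks $\mf{k}_{cj}\supsetneq\dots\supsetneq\mf{k}_{c(j+1)}$ satisfy $s_{c(j+1)}-s_{cj}\leq4\nu c$. These blocks are $5\nu$--fast, so they have type $\lambda$. Their initial halfspaces form the required chain.\hfill$\blacksquare$

\smallskip\noindent
{\bf Claim~2.} \emph{After removing an initial segment of $r$, the group $G(r)$ acts cocompactly on $r^\perp$.}

\smallskip
Both $B_0$ and $B_n$ meet $B(\mf{h}_0,\mf{h}_{n+1})$. So all the $B_n$ lie in a single product $X_1\x X_2$ as in \eqref{coset}, and $X_1$ is unbounded. If $X_2$ is bounded, Lemma~\ref{tracking} shows that the rays $r\x\{t\}$, for $t\in r^\perp$, all pass uniformly close to $r$. Then $r^\perp$ is bounded and we are done.

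Otherwise, apply Lemma~\ref{products} to the two groups acting on $X_1$ and $X_2$. We get $H\x K\acts Q=F\x E\sq Y$, with $X_1\x X_2$ in a bounded neighbourhood of $f(Q)$. By Lemma~\ref{tracking}, the ray $r$ returns infinitely often to a bounded neighbourhood of $Q$. So it crosses only finitely many hyperplanes outside $\W(Q)$, and we remove an initial segment containing these crossings. Each ray $r\x\{t\}$ now stays at constant distance from $Q$. By Lemma~\ref{tracking} again, this distance is bounded independently of $t$.

Let $r_1\sq F$ and $r_2\sq E$ be the projections of $r$. Then $\pi_Q(r^\perp)\sq r_1^\perp\x r_2^\perp$, with complements taken in $F$ and $E$. By induction, $H(r_1)\x K(r_2)$ acts cocompactly on this product. This group lies in $G(r)$, so it preserves $r^\perp$ and acts cocompactly on it.\hfill$\blacksquare$

\smallskip
As $\beta$ runs through the initial segments of $r$, the $G(r)$--invariant sets $\beta^\perp$ decrease to $r^\perp$. By Lemma~\ref{stabilise}, we have $\beta^\perp=r^\perp$ for long $\beta$. By Proposition~\ref{split}, the group $G(r^\perp)$ is cocompact on $r^{\perp\perp}$, which contains $r$. So $r$ stays near a core of $G(r^\perp)$, and long $\beta$ cross a hyperplane of $\W(G(r^\perp))$. A translate of such a $\beta$ lies in $r_0$.
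\end{proof}

\begin{proof}[Proof of Theorem~\ref{closed thm}]
Fix a vertex $o$, at which all complements are based. We first prove:
\begin{equation}\label{acc}
\text{if $o\in A$, then $A^\perp=A_0^\perp$ for some finite set $A_0$ with $o\in A_0\sq A$.}
\end{equation}
Exhaust $A$ by increasing finite sets $A_n\ni o$, and put
\[C_n=A_n^\perp,\qquad E_n=C_n^\perp,\qquad H_n=G(A_n),\qquad K_n=G(C_n).\]
The $H_n$ decrease and are cocompact on the $C_n$. By Proposition~\ref{split}, the $K_n$ increase, commute with the $H_n$, and are cocompact on the $E_n$. As $C_n=E_n^\perp$, it suffices to show that the $E_n$ stabilise.

Let $\mc{O}_n$ be the set of pure elements of $Z(H_n)$ with no power in $H_n$. It contains all pure elements of $K_n$, because $\W(C_n)\cap\W(E_n)=\emptyset$. The centralisers $Z(H_n)$ are eventually equal to a fixed group $Z$. A pure element of $Z$ with a power in $H_n$ is then central in $Z$, and the centre of $Z$ has finitely many pure directions. So $\mc{O}_n$ is constant from some index $n_0$ on. By Lemma~\ref{pure}, every $\W(K_n)$ is contained in $\mathscr{U}=\W(H_{n_0})^\perp$.

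Apply Proposition~\ref{split} to a core of $H_{n_0}$. A finite-index subgroup of $H_{n_0}$ then preserves each member of $\mathscr{U}$, and it has finitely many orbits in $\W(C_{n_0})$. So there are only finitely many sets $\mathscr{U}\cap\{\mf{w}\}^\perp$ with $\mf{w}\in\W(C_{n_0})$. For $n\geq n_0$, the set $\mathscr{U}\cap\W(E_n)$ is an intersection of these and increases with $n$. It is therefore constant from some index $n_1$ on. Hence
\begin{equation}\label{essential}
\W(K_n)\sq\W(E_{n_1})\quad\text{for all }n.
\end{equation}

The convex subcomplex $E_\infty=\bigcup E_n$ is $K_{n_1}$--invariant. Suppose that it contains points arbitrarily far from $E_{n_1}$. Translating shortest paths from $E_{n_1}$ to these points and taking a limit, we find a ray in $E_\infty$ that crosses no hyperplane of $\W(E_{n_1})$. The subsegment $\beta$ given by Lemma~\ref{rays} lies in some $E_n$, so $G(\beta^\perp)\leq K_n$. This contradicts \eqref{essential}. Thus $K_{n_1}$ is cocompact on $E_\infty$, and the $E_n$ stabilise. This proves \eqref{acc}.

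By \eqref{acc}, the stabiliser of $A^\perp$ is cocompact on it. By Proposition~\ref{split}, so is $G(A^{\perp\perp})\leq G(A)$. This is (2).

For (1), suppose that $D_n\ni o$ are distinct closed subcomplexes. Pass to a subsequence converging to a convex subcomplex $D$. Choose a finite set $A_0\sq D$ with $A_0^\perp=D^\perp$. For large $n$ we have $A_0\sq D_n$, and hence $D^{\perp\perp}\sq D_n$. So $D$ is closed and contained in $D_n$. The group $G(D^\perp)$ is cocompact on $D$ by (2). It lies in $G(D_n^\perp)$, so it preserves $D_n$. Lemma~\ref{stabilise} gives $D_n=D$ for large $n$, a contradiction.
\end{proof}

\section{From products to the whole group}\label{global sect}

In this section we prove Theorem~\ref{A}. The implication (1)$\Rightarrow$(2) is clear. The implication (2)$\Rightarrow$(3) holds because every infinite-order element has a power in a highest abelian subgroup. We prove (3)$\Rightarrow$(1) by induction on $\rk(G)$.

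We may assume that $G$ is special and acts without inversions. From now on, $f\colon Y\to Y'$ is an equivariant quasi-isometry. We write $x\approx y$ if $d(x,y)$ is bounded by a constant depending only on the data fixed in this section.

\subsection{Product regions}

By Theorem~\ref{closed thm}, each of $Y,Y'$ has finitely many orbits of products $C\x C^\perp$ with $C$ closed and both factors unbounded. The group $G(C^\perp)\x G(C)$ is cocompact on such a product. Applying Lemma~\ref{products} to orbit representatives gives finitely many subgroups $S=H\x K$.

For each $S$, choose $S$--cocompact convex subcomplexes $P_S\sq Y$ and $P_S'\sq Y'$, with $f(P_S)\sq P'_S$, large enough to contain the corresponding representatives. Let $\mc{P}$ be the family of translates $P=gP_S$, indexed by the cosets $gS$. Put $P'=gP'_S$ and $G_P=gSg^{-1}$. We record three properties.

\begin{enumerate}
\item[(P1)] For $P\in\mc{P}$ and $x,y,z\in P$, we have $fm(x,y,z)\approx m(fx,fy,fz)$.
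\item[(P2)] There is $\theta\geq1$ such that every convex product $C\x D\sq Y$ whose factors have diameter $>\theta$ lies in some $P\in\mc{P}$. The same holds in $Y'$.
\item[(P3)] There is $R$ such that, for all $P,Q\in\mc{P}$, the group $G_P\cap G_Q$ acts with $R$--dense orbits on $\pi_Q(P)$ and on $\pi_{Q'}(P')$.
\end{enumerate}

Property (P1) follows from the inductive hypothesis for $H$ and $K$. For (P2), let $\theta$ bound the diameters of all bounded closed subcomplexes, and note that $C\x D\sq C^{\perp\perp}\x C^\perp$.

For (P3), attach $P\x[0,1]$ to $Y$ along each $P\in\mc{P}$. This is a new cocompact cubulation of $G$, with one new hyperplane $\mf{w}_P$ for each $P$. The stabiliser of $\mf{w}_P$ is $G_P$. The subcomplex $C=\pi_Q(P)$ is cut exactly by $\{\mf{w}_P,\mf{w}_Q\}^\perp$, so it is closed in the new complex, and $G(C^\perp)\leq G_P\cap G_Q$. Now (P3) follows from the two parts of Theorem~\ref{closed thm}. The argument in $Y'$ is the same.

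\subsection{The cone-off}

Let $\widehat Y$ be the graph obtained from the $1$--skeleton of $Y$ by joining any two vertices that lie in a common $P\in\mc{P}$. Define $\widehat Y'$ likewise. The map $f$ is a quasi-isometry $\widehat Y\to\widehat Y'$.

\begin{lem}\label{cone}
The following hold in $Y$, and similarly in $Y'$.
\begin{enumerate}
\item The graph $\widehat Y$ is hyperbolic, and $I(x,y)$ is at uniformly bounded Hausdorff distance in $\widehat Y$ from each $\widehat Y$--geodesic between $x$ and $y$.
\item If $d(\pi_Px,\pi_Py)>\theta$, then $I(x,y)$ comes within $\theta$ of $P$ in $\widehat Y$.
\end{enumerate}
\end{lem}
\begin{proof}
By the criterion of Masur--Schleimer and Bowditch \cite[Proposition~3.1]{Bow14}, part~(1) follows once we check two conditions in $\widehat Y$. Intervals between adjacent vertices must be uniformly bounded, and $I(x,y)$ must lie in a uniform neighbourhood of $I(x,z)\cup I(z,y)$. The first holds because each $P$ is convex.

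For the second, take $w\in I(x,y)$ and put $\mu=m(x,y,z)$. The points $a=m(x,w,\mu)$ and $b=m(y,w,\mu)$ lie in $I(x,z)$ and $I(z,y)$. The sets $\W(w|a)$ and $\W(w|b)$ are transverse, so $I(w,a)\x I(w,b)$ is a convex product. By (P2), the point $w$ is within $\theta$ of $a$ or $b$ in $\widehat Y$.

For (2), apply (P2) to the bridge between $I(x,y)$ and $P$.
\end{proof}

\begin{lem}\label{gates}
For all $P\in\mc{P}$ and $x\in Y$, we have $f\pi_P(x)\approx\pi_{P'}(fx)$.
\end{lem}
\begin{proof}
Set $\delta(x)=d(f\pi_Px,\pi_{P'}fx)$. This function is $G_P$--invariant and vanishes on $P$. We first show that it is uniformly Lipschitz on $\widehat Y$. It suffices to consider two points $x,y$ in some $Q\in\mc{P}$.

Let $J=G_P\cap G_Q$ and $C=\pi_Q(P)$. By (P3), after moving $x$ by an element of $J$, at most $R$ hyperplanes of $\W(C)$ separate $x$ from $y$. So $\pi_Px\approx\pi_Py$, and the set $m(x,y,C)$ has diameter at most $R$. By (P1), the set $m(fx,fy,fC)$ is uniformly bounded. Hence uniformly boundedly many hyperplanes of $\W(fx|fy)$ cut $fC$. As $fC$ is $J$--invariant, these include all the hyperplanes of $\W(fx|fy)\cap\W(J)$.

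By (P3), the set $\pi_{Q'}(P')$ lies within $R$ of a core of $J$ in $Y'$. So at most $2R$ further hyperplanes of $\W(fx|fy)$ cut $P'$. Therefore $\pi_{P'}fx\approx\pi_{P'}fy$, and $|\delta(x)-\delta(y)|$ is uniformly bounded.

It remains to bound $\delta(x)$ when $x$ is far from $P$ in $\widehat Y$. Take a shortest $\widehat Y$--path from $P$ to $x$, and a point $y$ on it at a large fixed distance from $P$. By Lemma~\ref{cone}(1) and the Morse lemma, $I(x,y)$ and $I(fx,fy)$ stay more than $\theta$ away from $P$ and $P'$ in the cone-offs. By Lemma~\ref{cone}(2), $\delta(x)$ differs from $\delta(y)$ by a bounded amount. The Lipschitz property bounds $\delta(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $a=fm(x,y,z)$ and $b=m(fx,fy,fz)$. By Lemma~\ref{cone}(1), both points are coarse centres of the same triangle in $\widehat Y'$. So they are joined by a $\widehat Y'$--path of uniformly bounded length. By Lemma~\ref{gates} and (P1), for each $P\in\mc{P}$ we have
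\[\pi_{P'}a\approx fm(\pi_Px,\pi_Py,\pi_Pz)\approx m(\pi_{P'}fx,\pi_{P'}fy,\pi_{P'}fz)=\pi_{P'}b.\]
Each hyperplane of $\W(a|b)$ is dual to an edge of $Y'$ on the path, or cuts one of the subcomplexes $P'$ that the path uses. Hence $a\approx b$.
\end{proof}

\begin{cor}\label{components}
Let $Y_0,Y,Y'$ be cocompact cubulations of a virtually special group. If every element that is pure in $Y_0$ has components with the same directions in $Y$ and in $Y'$, then $Y$ and $Y'$ induce the same coarse median structure.
\end{cor}
\begin{proof}
A highest abelian subgroup is rationally spanned by elements that are pure in $Y_0$. By Lemma~\ref{pure}, their components account for all its pure directions in $Y$, and likewise in $Y'$.
\end{proof}

\section{Right-angled Artin groups}\label{RAAG sect}

Put $\kappa(v)=\{w\mid\St(v)\sq\St(w)\}$. The subgroup $A_{\kappa(v)}$ is the centre of $Z(v)$. Centres of centralisers are themselves centralisers, so they are convex-cocompact in every cocompact cubulation.

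\begin{proof}[Proof of Theorem~\ref{C}]
Let $Y$ be a cocompact cubulation, and let $[v]$ be the set of vertices with the same star as $v$. The set $\kappa(v)-[v]$ is a union of sets $\kappa(w)$, so the subgroup it generates is rationally spanned by pure elements. Thus $A_{\kappa(v)}$ has exactly $\#[v]$ further pure directions. Represent them by elements $x_u$ indexed by $u\in[v]$. The elements $x_u$ are the columns of a matrix $M\in\mathbf{T}_\G$, well defined modulo $\mathbf{N}_\G$.

To see that $M$ determines the structure, we apply Corollary~\ref{components} with $Y_0$ the standard cubulation. The components of a generator can be read off from $M$. Up to conjugacy and powers, any other element $g$ that is pure in $Y_0$ has a support $\lambda$ with at least two vertices, and $Z(g)=\langle g\rangle\x A_{\lambda^\perp}$ \cite{Ser}. The centre of $Z(g)$ is $\langle g\rangle\x A_\sigma$ for a clique $\sigma$.

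For $w\in\sigma$ we have $Z(g)\leq Z(w)$, so $\kappa(w)\sq\sigma$. Hence the $x_w$ with $w\in\sigma$ span $A_\sigma\otimes\Q$. The one remaining pure direction in $\langle g\rangle\x A_\sigma$ is killed by each $\phi_{x_w}$. In additive notation, it is therefore spanned by
\[g-\sum_{w\in\sigma}\phi_{x_w}(g)\,x_w.\]
Each $u\in\lambda$ lies in $Z(x_w)$, and expressing $u$ in terms of its components gives $\phi_{x_w}(u)=(M^{-1})_{wu}$. So $M$ determines the components of $g$.

Conversely, let $M\in\mathbf{T}_\G$ have integer entries, and choose $k\geq1$ so that $N=kM^{-1}$ does too. View the Salvetti complex as the union of the tori $\R^c/\Z^c\sq\R^\G/\Z^\G$ over the maximal cliques $c$. The matrix $N$ preserves each $\R^c$. It thus maps the Salvetti complex homeomorphically onto a subcomplex of $\R^\G/N\Z^\G$, where this torus carries the tiling by unit cubes. This is a cubical version of the skewed Salvetti complexes of \cite{BCV}.

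The tori through a given vertex are those whose clique contains a certain clique $\sigma$, possibly empty. The link of the vertex is therefore the full subcomplex of the Salvetti link spanned by the generators in $\sigma\cup\sigma^\perp$, which is flag. So the universal cover is a cocompact cubulation of $A_\G$. In it, $x_v$ translates along a convex line in the coordinate direction $v$, and so it is pure.
\end{proof}

\section{Right-angled Coxeter groups}\label{RACG sect}

Write $W=W_\G$, and identify it with the vertex set of the Davis complex $\mc{D}$. Fix a special finite-index normal subgroup $G\leq W$ acting on $\mc{D}$ without inversions \cite{HW10}.

\subsection{The weighted family of a cubulation}\label{family subsect}

Let $g\in G$ be pure in $\mc{D}$. Conjugate it so that an axis passes through $1$, and let $\lambda$ be the set of labels on this axis. By Lemma~\ref{centraliser}, $Z(g)$ is commensurable with $\langle g\rangle\x W_{\lambda^\perp}$. In an infinite irreducible right-angled Coxeter group other than $D_\infty$, finite-index subgroups have trivial centre \cite{Qi}. So the centre of $Z(g)$ is commensurable with
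\[V(g)=\langle g\rangle\x\langle t_e\mid e\text{ is a non-adjacent pair and a join factor of }\lambda^\perp\rangle.\]
Hence $V(g)$ is convex-cocompact in every cocompact cubulation $W\acts Y$. Taking for $g$ a power of $t_e$, the same is true of $V_e=\langle t_{e'}\mid\St(e)\sq\St(e')\rangle$.

Conjugation by $W$ permutes the pure directions of $Y$, and it can change the sign of each coordinate of $V_e$ separately. A pure direction with $k$ nonzero coordinates thus has $2^{k-1}$ independent images in a $k$--dimensional space. This forces $k\leq2$.

If $t_e^pt_{e'}^q$ is pure with $p,q>0$, then $t_e^pt_{e'}^{\pm q}$ are the components of both $t_e$ and $t_{e'}$. By Lemma~\ref{pure}(2), each of $V_e,V_{e'}$ then contains the other, so $e$ and $e'$ are the diagonals of a loose square. These squares, with weights $p/q$, form a weighted family $\mc{R}(Y)$. If $e$ is not a diagonal of one of them, then $t_e$ is pure.

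\begin{prop}\label{injective}
The family $\mc{R}(Y)$ determines the coarse median structure induced by $Y$.
\end{prop}
\begin{proof}
The family determines the components of each $t_e$. By Corollary~\ref{components}, it suffices to show that every $g$ as above, whose direction is not conjugate to that of any $t_e$, is pure in $Y$.

Write $V(g)=\langle g\rangle\x T$ as in its definition. Suppose that $t_e\in T$ and that $e,e'$ are the diagonals of a square in $\mc{R}(Y)$. Then $V(g)$ contains a power of $t_{e'}$. This power is pure in $\mc{D}$, so it lies in $T$. Hence $T\otimes\Q$ is spanned by directions that are pure in $Y$, and $V(g)$ has exactly one other pure direction. That direction is invariant under all sign changes of $T$, so it is the direction of $g$.
\end{proof}

We now fix a weighted family $\mc{R}$ and construct $Y$ with $\mc{R}(Y)=\mc{R}$.

\subsection{Planes}

A \emph{plane} $F$ consists of a square $\Delta\in\mc{R}$ and a coset $P_F=g(W_\Delta\x W_{\Delta^\perp})$. The \emph{flats} of $F$ are the cosets of $W_\Delta$ in $P_F$. They are parallel copies of $\Z^2$, cut by the same set of hyperplanes $\W_F$. This set is the union of two \emph{pencils} of pairwise disjoint hyperplanes.

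Let $\pi_F\colon W\to\Z^2$ be the gate-projection to a flat of $F$, and put $d_F(x,y)=d(\pi_Fx,\pi_Fy)$. Planes $F,F'$ are \emph{orthogonal} if $\W_F\sq\W_{F'}^\perp$. A subset of $\Z^2$ is \emph{small} if it lies in a unit square.

\begin{lem}\label{planes}
Let $F\neq F'$ be planes.
\begin{enumerate}
\item If $C$ is convex and disjoint from $P_F$, then $\pi_F(C)$ is small. In particular, a hyperplane transverse to two members of a pencil of $F$ cuts $P_F$, and is transverse to the whole pencil.
\item Either $F,F'$ are orthogonal or $\pi_F(P_{F'})$ is small. In particular, flats of $F'$ have small $\pi_F$--image, and a pencil of $F$ contains at most one member of $\W_{F'}$.
\item For every $y\in W$, either $\pi_F(y)\in\pi_F(P_{F'})$ or $d(\pi_{F'}(y),\pi_{F'}(P_F))\leq2$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Delta,\Delta'$ be the squares of $F,F'$.

If (1) fails, then two consecutive members of a pencil cut $C$. Their labels form a diagonal $e$ of $\Delta$. They are transverse to the hyperplane dual to the first edge of a shortest path from $P_F$ to $C$. So this edge has its label in $e^\perp$. By looseness, $e^\perp\sq\Delta\cup\Delta^\perp$, so the edge does not leave $P_F$, a contradiction.

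For (2), suppose that $\pi_F(P_{F'})$ is not small. Then $P_{F'}$ meets $P_F$, and some diagonal $e$ of $\Delta$ lies in $\Delta'$ or in $\Delta'^\perp$. In the first case $\Delta=\Delta'$, since squares of $\mc{R}$ share no diagonal, and then $F=F'$. In the second, $\Delta'\sq e^\perp$, which is the join of $\Delta^\perp$ with the other diagonal of $\Delta$. That diagonal is not one of $\Delta'$, so $\Delta'\sq\Delta^\perp$ and the planes are orthogonal.

For (3), if $\pi_F(y)\notin\pi_F(P_{F'})$, then $y$ lies in a halfspace that meets $P_F$ and misses $P_{F'}$. Apply (1) to this halfspace.
\end{proof}

\subsection{Tubing walls}

We use the following form of the reflection trick \cite{Sco,Hag08}.

\begin{lem}\label{reflect}
Let $C\sq W$ be convex, and let $\mc{M}$ be a set of hyperplanes dual to edges leaving $C$. Let $R$ be generated by the reflections in these hyperplanes, and let $\Omega$ be the intersection of their sides containing $C$. Then $W=\bigsqcup_{r\in R}r\Omega$, and $RC$ is convex.
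\end{lem}
\begin{proof}
Let $\widetilde R$ be the right-angled Coxeter group on the transversality graph of $\mc{M}$. Take one copy of $C$ for each element of $\widetilde R$. Join $(r,x)$ to $(r\mf{m},x)$ whenever $x$ is adjacent to $\mf{m}\in\mc{M}$, and fill in the cubes spanned by pairwise transverse directions. This complex is connected. The map $(r,x)\mapsto rx$ embeds its links as full subcomplexes of links of $\mc{D}$, so it is an embedding with convex image. When $\Omega$ is used in place of $C$, the map is also onto on links, and so it is bijective.
\end{proof}

A \emph{wall} is a partition $W=B\sqcup B^c$. Let $\partial B$ be the set of edges joining its two sides. A \emph{support} of the wall is a convex set $U$ containing all these edges. Then $B\cup U$ is convex, since a geodesic can leave or enter it only through $U$.

\begin{cstr}\label{tubing}
Fix $n\geq4$ and a wall with side $B$ and support $U$. Let $\mc{B}$ be the set of planes $F$ for which $\pi_F(U)$ is not small. If $F\in\mc{B}$, then $U$ meets $P_F$. So, if $\mf{w}\in\W_F$ does not cut $U$, all hyperplanes separating $\mf{w}$ from $U$ lie in the pencil of $\mf{w}$. Call such a $\mf{w}$ a \emph{mirror} if there are exactly $n-1$ of them, and a \emph{collar hyperplane} if there are fewer.

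Let $C$ be the convex set of vertices separated from $U$ only by collar hyperplanes. It lies within $n\dim\mc{D}$ of $U$, and each mirror is dual to an edge leaving $C$. Let $R$ and $\Omega$ be given by Lemma~\ref{reflect} for the set of mirrors, and put
\[B^+=R(B\cap\Omega),\qquad U^+=RC.\]
The \emph{tubed wall} with side $B^+$ agrees with the original wall on $\Omega$. We have $\partial B^+=R\,\partial B$, so $U^+$ is a support. If a group $H$ preserves $B$ and $U$ and acts cofinitely on $\partial B$, then $H^+=RH$ preserves $B^+$ and $U^+$ and acts cofinitely on $\partial B^+$.
\end{cstr}

\begin{lem}\label{full}
There is $N$, depending only on $n$ and $\G$, such that for every plane $F$ the sets $\pi_F(B^+\cup U^+)$ and $\pi_F((B^+)^c\cup U^+)$ are each either all of $\Z^2$ or of diameter at most $N$.
\end{lem}
\begin{proof}
We first prove this for $U^+$. If $F\in\mc{B}$, then the rectangle $\pi_F(C)$ ends only at mirrors, so $\pi_F(U^+)=\Z^2$. Now suppose that $\pi_F(U^+)$ has large diameter. Then $U^+$ contains a long segment $\sigma$ crossing only members of one pencil of $F$. We show that an $R$--translate of $F$ lies in $\mc{B}$.

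If $\sigma$ passes between translates of $\Omega$ at most once, we can translate half of it into $C$. All but $2n\dim\mc{D}$ of the hyperplanes crossed by this half cut $U$, and we are done.

Otherwise, after translating, $\sigma$ enters and leaves $\Omega$ through distinct mirrors $\mf{m},\mf{m}'$, which are disjoint. Let $\mf{m}_1,\dots,\mf{m}_{n-1}$ be the hyperplanes separating $U$ from $\mf{m}$, in order. Together with $\mf{m}$, they lie in a pencil of some $F_1\in\mc{B}$. If $\mf{m}_{n-1}$ separates $\mf{m}$ from $\mf{m}'$, then it lies in the pencil crossed by $\sigma$, and $F=F_1$ by Lemma~\ref{planes}(2).

If it does not, then $\mf{m}'$ meets the far side of every $\mf{m}_i$. It cannot lie entirely beyond $\mf{m}_2$: its pencil would then contain $\mf{m}_1$ and $\mf{m}_2$, forcing $\mf{m}'=\mf{m}$. So $\mf{m}'$ is transverse to $\mf{m}_2$ and $\mf{m}_3$, and hence to $\mf{m}$ by Lemma~\ref{planes}(1). This is a contradiction, which proves the statement for $U^+$ with some $N\geq2$.

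Finally, suppose that $\pi_F(U^+)$ has diameter at most $N$, while $\pi_F(B^+\cup U^+)$ has larger diameter. By Lemma~\ref{planes}(1), some flat of $F$ contains a point of $B^+$ projecting outside the finite rectangle $\pi_F(U^+)$. The complement of this rectangle in the flat is connected and misses $U^+$, so it lies in $B^+$. Thus $\pi_F(B^+\cup U^+)=\Z^2$. The other side is treated in the same way.
\end{proof}

We tube two kinds of walls. A \emph{standard wall} is obtained by tubing a hyperplane of $\mc{D}$, with its carrier as support.

For the second kind, take $\Delta\in\mc{R}$ with diagonals $(e,e')$ and weight $p/q$. Let $F_0$ be the plane of the flat $W_\Delta$, and put $P=P_{F_0}$. Identify $W_\Delta$ with $\Z^2$ so that $t_e$ and $t_{e'}$ translate by $(2,0)$ and $(0,2)$. Set $\xi(s,t)=qs-pt$, and extend $\xi$ to $W$ via $\pi_{F_0}$.

Let $\Theta\sq W_\Delta$ be the half-plane $\xi>0$, and let $\Sigma$ be the set of endpoints of edges joining $\Theta$ to $W_\Delta-\Theta$. Let $R_0$ be generated by the reflections in the hyperplanes dual to edges that leave $W_\Delta$ at a vertex of $\Sigma$. By Lemma~\ref{reflect}, the set $U=R_0W_\Delta$ is convex. It contains $P$, because $W_{\Delta^\perp}\leq R_0$. Put
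\[B=\pi_U^{-1}(R_0\Theta),\qquad H=R_0\langle t_e^pt_{e'}^q\rangle.\]
All neighbours of $R_0\Sigma$ lie in $U$. So $\partial B$ consists of the $R_0$--translates of the edges joining $\Theta$ to $W_\Delta-\Theta$. Hence $U$ is a support and $H$ acts cofinitely on $\partial B$. We call the $W$--translates of the tubed wall $B^+$ \emph{diagonal walls}.

\begin{lem}\label{slope}
There is $c$, independent of $n$, such that $|\xi|<c$ on $U^+-P$. Moreover,
\[\{\xi\geq c\}\sq B^+\sq\{\xi>-c\}.\]
\end{lem}
\begin{proof}
Write $\pi=\pi_{F_0}$ and take $x\in U^+-P$. Translating by $W_{\Delta^\perp}$, assume that $\pi_P(x)\in W_\Delta$. Let $\mf{w}$ be dual to the first edge of a geodesic from $\pi_P(x)$ to $x$, and let $\mf{k}$ be its side containing $x$. By Lemma~\ref{planes}(1), $\pi(\mf{k})$ is small.

If the edge lies in $U$, then $\mf{w}$ is one of the hyperplanes defining $R_0$. So $\pi(\mf{k})$ meets $\Sigma$, and $\pi(x)$ is within $2$ of $\Sigma$. This covers all $x\in U-P$.

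Otherwise $\mf{w}$ is a collar hyperplane of some $F\in\mc{B}$. As $\mf{w}$ does not cut $P$, the plane $F$ is neither equal nor orthogonal to $F_0$. So $\pi(P_F)$ is small, and it meets $\pi(\mf{k})$. Also, $\pi_F(P)$ is small while $\pi_F(U\cap P_F)=\pi_F(U)$ is not, so $P_F$ contains a point of $U-P$. Hence $\pi(x)$ is within $6$ of $\Sigma$. This gives $c$.

If $|\xi(y)|\geq c$, a geodesic from $y$ to $\pi_P(y)$ meets $U^+$ only at its endpoint, so it stays on one side of the wall. Since $B^+\cap P=\{\xi>0\}\cap P$, the inclusions follow.
\end{proof}

\subsection{The cubulation}

Each edge of $\mc{D}$ lies in the boundary of only finitely many standard and diagonal walls. Let $Y$ be the CAT(0) cube complex dual to this set of walls \cite{CN}.

From now on, $B$ denotes a side of one of these walls, $U_B$ its support, and $\overline B=B\cup U_B$. For a side $B=gB^+$ of a diagonal wall, the \emph{cuts} of $B$ are the pairs $(F,\eta)=(ghF_0,\xi\circ(gh)^{-1})$ with $h\in H^+$. The cuts of $B^c$ are the pairs $(F,-\eta)$. Choose $\ell$ so that all these functions $\eta$ are $\ell$--Lipschitz for $d_F$. By Lemma~\ref{slope}, every cut $(F,\eta)$ of $B$ satisfies
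\begin{equation}\label{cuts}
\{\eta\geq c\}\sq B\sq\{\eta>-c\},\qquad P_F\sq U_B,\qquad |\eta|<c\ \text{ on }\ U_B-P_F.
\end{equation}

\begin{prop}\label{proper}
For large $n$, the action $W\acts Y$ is metrically proper.
\end{prop}
\begin{proof}
Suppose that $k$ walls separate $x,y\in W$. We bound $d(x,y)$ linearly in $k$.

The stabiliser of a diagonal wall contains the corresponding conjugate of $H^+$ with finite index, since both act cofinitely on its boundary. So we may count diagonal walls as cosets of the groups $H^+$, at the cost of a bounded factor.

For a plane $F$, the $W_\Delta$--translates of $\xi$ give evenly spaced cuts on $F$ with both linear parts $qs\pm pt$, up to sign. By \eqref{cuts}, two cuts of the same side on $F$ differ by a bounded constant. So there are $L_0,\epsilon>0$, independent of $n$, with the following property. If $d_F(x,y)\geq L_0$, then at least $\epsilon\, d_F(x,y)$ cosets have a cut $(F,\eta)$ for which $\eta(x)$ and $\eta(y)$ have opposite signs and absolute value at least $c+2\ell$. The corresponding walls separate $x$ from $y$. Call such planes \emph{large}.

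No coset is counted for two planes $F\neq F'$. Indeed, $P_F$ and $P_{F'}$ would be disjoint subsets of $U_B$. So we would have $|\eta|<c$ on $P_{F'}$ and $|\eta'|<c$ on $P_F$. Lemma~\ref{planes}(3) would then give $|\eta(x)|<c$ or $|\eta'(x)|<c+2\ell$. Therefore the sum of $d_F(x,y)$ over all large planes is $O(k)$.

Take $n\geq L_0$. Suppose that $\mf{w}\in\W(x|y)$ does not belong to $\W_F$ for any large $F$, and tube it. We claim that $x,y\in\Omega$. If not, a mirror in some $\W_F$ separates one of them from the carrier of $\mf{w}$. The projection of this carrier to $F$ is then neither small nor all of $\Z^2$, so $\mf{w}\in\W_F$ by Lemma~\ref{planes}(1). The carrier meets $I(x,y)$, so $d_F(x,y)\geq n$ and $F$ is large, a contradiction.

Thus the standard wall of $\mf{w}$ separates $x$ from $y$, and on $I(x,y)$ it coincides with $\mf{w}$. Distinct such $\mf{w}$ give distinct walls, so there are at most $k$ of them. Hence $d(x,y)=O(k)$.
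\end{proof}

\begin{prop}\label{cocompact}
There are finitely many $W$--orbits of vertices in $Y$.
\end{prop}
\begin{proof}
A vertex of $Y$ is a choice $\mc{V}$ of one side of each wall, such that the chosen sides pairwise intersect and all but finitely many contain $1$. We will find $x'\in W$ uniformly close to every $B\in\mc{V}$. Then $\mc{V}$ differs from the vertex determined by $x'$ only on the finitely many walls passing near $x'$, which proves the proposition.

Let $x$ be the gate of $1$ in the intersection of the finitely many $\overline B$ with $B\in\mc{V}$ and $1\notin B$. By Helly's lemma, $x$ lies in $\overline B$ for every $B\in\mc{V}$.

Set $M=c+\ell(N+5)$. Call a plane $F$ \emph{violated} if some $B\in\mc{V}$ has a cut $(F,\eta)$ with $\eta(x)\leq-M$. In this case \eqref{cuts} gives $x\in P_F$, and $d_F(x,y)\geq N+5$ for all $y\in B$. This has two consequences.

First, distinct violated planes $F,F'$ are orthogonal. Otherwise, pick $y$ in the intersection of the two corresponding sides. Parts (2) and (3) of Lemma~\ref{planes} give $d_F(x,y)\leq4$ or $d_{F'}(x,y)\leq4$, a contradiction. So there are at most $\dim\mc{D}$ violated planes, and their flats through $x$ span a product $\Pi$.

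Second, for each $B'\in\mc{V}$, the set $\overline{B'}$ contains both $x$ and a point of $B$. By Lemma~\ref{full}, $\pi_F(\overline{B'})=\Z^2$ for all violated $F$. By convexity, $\Pi\sq\overline{B'}$.

Fix a violated plane $F$, and consider the half-planes $\{\eta>-c\}$ given by all cuts $(F,\eta)$ of members of $\mc{V}$. They pairwise intersect, and some finite set meets all of them. Each imposes an upper or lower bound on one of the two functions $qs\pm pt$. So there is a point $z_F\in\Z^2$ uniformly close to all of them.

Let $x'\in\Pi$ have coordinates $z_F$. For planes $F'$ that are not violated, Lemma~\ref{planes}(2) gives $d_{F'}(x,x')\leq2\dim\mc{D}$. So $\eta(x')$ is uniformly bounded below, over all cuts of all members of $\mc{V}$.

Finally, take $B\in\mc{V}$ with $x'\notin B$, so that $x'\in U_B$. If the wall is standard, all of $U_B$ is uniformly close to $\partial B$. If it is diagonal, then $x'$ is within $n\dim\mc{D}$ of a flat on which $B$ is a half-plane bounded by $\eta=0$, for some cut $(F,\eta)$. The lower bound on $\eta(x')$ then bounds $d(x',B)$.
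\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
By Proposition~\ref{injective}, it remains to realise $\mc{R}$. Propositions~\ref{proper} and~\ref{cocompact} show that $Y$ is locally finite and that $W\acts Y$ is a cocompact cubulation. Stabilisers of walls are stabilisers of hyperplanes of $Y$, so they are convex-cocompact. We check that $\mc{R}(Y)=\mc{R}$.

Let $\Delta\in\mc{R}$ have diagonals $(e,e')$ and weight $p/q$. We have $V_e=\langle t_e,t_{e'}\rangle\x T$ with $T\leq W_{\Delta^\perp}$. The stabiliser of the diagonal wall meets $V_e$ in a subgroup commensurable with $\langle t_e^pt_{e'}^q\rangle\x T$. This subgroup is convex-cocompact, so it is spanned by all but one of the pure directions of $V_e$. By the description of these directions in Subsection~\ref{family subsect}, this is only possible if $\Delta\in\mc{R}(Y)$ with weight $p/q$.

Now let $e$ be a non-adjacent pair that is not a diagonal of any square in $\mc{R}$. Take $a\in e$ and tube the hyperplane dual to the edge $[1,a]$. The line $W_e$ lies in $\Omega$, since otherwise it would cross $n$ consecutive members of a pencil. So the resulting standard wall cuts $W_e$ exactly once. Its stabiliser therefore contains no power of $t_e$, although it contains $W_{e^\perp}$. If $e,e'$ were the diagonals of a square in $\mc{R}(Y)$, this stabiliser would contain $t_{e'}$. By Lemma~\ref{pure}(2), it would then contain a power of $t_e$, a contradiction.
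\end{proof}

\begin{proof}[Proof of Corollary~\ref{E}]
A loose square lies in a maximal join of non-adjacent pairs. The subgroup generated by this join is a highest virtually abelian subgroup, and it has finite index in a maximal virtually abelian parabolic subgroup \cite[Subsection~5.3]{FLS}. The restriction of the coarse median structure to that subgroup determines which elements $t_e^pt_{e'}^q$ are pure. So these restrictions determine the weighted family, proving (b). With no loose squares, the empty family is the only one. A single loose square admits infinitely many weights.
\end{proof}

\end{document}
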